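\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CP{\mathbb{CP}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Ucal{\mathcal{U}}
\newcommand\ii{\mathfrak{i}}
\newcommand\di{\partial}
\newcommand\wt{\widetilde}
\newcommand\Id{\mathrm{Id}}

\begin{document}

\begin{center}
{\bf\LARGE Real analytic approximation of isotropic\\[1mm] immersions in complex contact manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
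\end{center}

\vspace*{5mm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We determine the pairs $(k,n)$ for which every smooth isotropic immersion of a closed real analytic $k$-manifold into a complex contact manifold of dimension $2n+1$ is a $\Cscr^1$ limit of real analytic isotropic immersions. This holds if and only if $k=2n$ or $k\le\min\{n,(4n+6)/5\}$. For Stein targets it also holds when $k=2n-1$. In all remaining dimensions, every complex contact manifold contains an isotropic sphere which cannot be approximated. This solves a problem of Forstneri\v c. For $k\le n$ we also obtain approximation in the $\Cscr^\infty$ topology, provided that the complex tangent spaces of the immersion have dimension at most one.

\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} complex contact manifold, isotropic immersion, real analytic approximation, convex integration, CR function

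\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} Primary 53D10, 32E30. Secondary 32V25, 32V40, 58C15.
}
\end{quote}

\section{Introduction}\label{sec:intro}

Let $X$ be a complex manifold of dimension $2n+1\ge3$, let $\xi\subset TX$ be a holomorphic hyperplane bundle, and write $\eta:TX\to L=TX/\xi$ for the quotient map. We call $(X,\xi)$ a {\em complex contact manifold} if the $L$-valued form $\omega=d\eta|_\xi$ is nondegenerate. Around each point there are then holomorphic {\em Darboux coordinates} $(q,p,z)\in\C^n\times\C^n\times\C$ in which $\xi$ is the kernel of
\begin{equation}\label{eq:std}
	\eta_0=dz-\sum_{i=1}^n p_i\,dq_i ;
\end{equation}
see \cite[Theorem A.2]{AFL}. A smooth map $f:M\to X$ from a real manifold of dimension $k$ is {\em isotropic} if $f^*\eta=0$. We extend $df$ complex linearly to $T^\C M=TM\otimes\C$ and call the dimension of its kernel at $x$ the {\em corank} of $f$ at $x$. For an immersion this is the dimension of the largest complex subspace of $df(T_xM)$, so it is at most $k/2$. If $f$ is isotropic, then $\omega$ vanishes on $df(T^\C M)$, so the corank is at least $k-n$. Hence isotropic immersions exist only for $k\le 2n$.

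Forstneri\v c \cite{F22} proved a Mergelyan theorem for holomorphic Legendrian curves and deduced that immersed isotropic loops are limits of real analytic ones. He asked whether the same is true for smooth isotropic immersions of all compact real analytic manifolds \cite[Problem 1.5]{F22}. For real contact structures the answer is affirmative; see Cieliebak and Eliashberg \cite[Sect.\ 6.7]{CE}.

We answer the question for all $k$ and $n$. We use the $\Cscr^1$ topology, in which immersions and embeddings form open sets. A {\em closed} manifold is compact, connected and without boundary.

\begin{theorem}\label{th:main}
Let $1\le k\le 2n$.
\begin{enumerate}[\rm (a)]
\item Assume that
\begin{equation}\label{eq:range}
	k\le\min\Bigl\{n,\frac{4n+6}{5}\Bigr\}\qquad\text{or}\qquad k=2n .
\end{equation}
Then every smooth isotropic immersion of a closed real analytic $k$-manifold into a complex contact manifold $X$ of dimension $2n+1$ is a $\Cscr^1$ limit of real analytic isotropic immersions. The same holds for $k=2n-1$ if $X$ is Stein.
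\item If \eqref{eq:range} fails and $k\le 2n-2$, then every complex contact manifold of dimension $2n+1$ admits a smooth isotropic embedding of $S^k$ which is not a $\Cscr^1$ limit of real analytic isotropic maps. When $k\le n$, the sphere can be replaced by any closed real analytic $k$-manifold.
\item If $k=2n-1\ge3$, then some complex contact manifold of dimension $2n+1$ admits a smooth isotropic embedding of $S^1\times S^2\times\CP^{n-2}$ which is not a $\Cscr^1$ limit of real analytic isotropic maps.
\end{enumerate}
\end{theorem}

Thus approximation fails for the first time at $(k,n)=(3,2)$. In Euclidean space it first fails for $S^4\to\C^7$, and in the range $k\le n$ it first fails for $k=n=7$.

In many cases we obtain approximation with all derivatives.

\begin{theorem}\label{th:smooth}
Let $f:M\to X$ be a smooth isotropic immersion of a closed real analytic $k$-manifold into a complex contact manifold of dimension $2n+1$. Then $f$ is a $\Cscr^\infty$ limit of real analytic isotropic immersions in each of the following cases:
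\begin{enumerate}[\rm (i)]
\item $k\le n$ and $f$ has corank at most one at every point;
\item $k=2n$;
\item $k=2n-1$ and $X$ is Stein.
\end{enumerate}
\end{theorem}

Both bounds in (i) are sharp. The example in Theorem \ref{th:main} (c) with $n=2$ has corank one and $k=n+1$. For $k\le n$, the obstruction in Theorem \ref{th:main} (b) is located on a ball where the corank is at most two.

The corank condition is automatic when $k\le3$, so the two theorems give the following.

\begin{corollary}
If $k\le3$ or $n\le3$, then Theorem \ref{th:main} (a) holds in the $\Cscr^\infty$ topology. In particular, all smooth isotropic immersions of closed real analytic manifolds into the standard $\C^{2n+1}$ can be approximated by real analytic ones if and only if $n\le2$.
\end{corollary}

Let us relate this to earlier work. At maps of corank zero, the operator $f\mapsto f^*\eta$ is infinitesimally invertible. Such maps fall within Gromov's theory \cite[Sect.\ 2.3]{Gromov}, and we claim no novelty for them. Bhowmick and Datta \cite{BD} proved h-principles for maps of this kind, and Bhowmick \cite{Bh} studied isotropic discs in dimension $(k,n)=(2,1)$ and in related real distributions. The difficulty in Forstneri\v c's problem lies at the complex tangents. There the linearised equation contains the tangential Cauchy--Riemann system, whose rank may jump along an arbitrary closed set.

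Here is an outline of the proofs. In Section \ref{sec:finite} we introduce isotropic maps of {\em finite type} and approximate them by real analytic ones. We use an algebraic right inverse in the spirit of \cite[Sect.\ 2.3.8]{Gromov} and Newton's method in complex tubes, as in \cite{Moser,GJ}. In Section \ref{sec:correction} we show that an almost isotropic map of corank at most one is close to an exactly isotropic map of finite type. The estimates there are uniform on all small scales, and they yield Theorem \ref{th:smooth} (i). In Section \ref{sec:C1} we remove the points of higher corank, first from the differential and then from the map. The second step uses corrugations, following the ideas of Nash \cite{Nash} and Gromov. The number $(4n+6)/5$ comes from the connectivity of the link of a quadric cone. Section \ref{sec:top} treats $k\ge 2n-1$.

The counterexamples in Section \ref{sec:counter} rest on two different obstructions. For $k>n$ we use a moment along Bishop discs \cite{Bishop}, which must depend analytically on the disc. For $k\le n$ we use a mod $2$ homology class in the link of the same quadric cone. This argument is modelled on the work of Borel and Haefliger \cite{BH} on real analytic cycles.

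We do not settle the following question in higher regularity.

\begin{problem}
Let $4\le k\le\min\{n,(4n+6)/5\}$. Does Theorem \ref{th:main} (a) hold in the $\Cscr^2$ topology for immersions having points of corank at least two?
\end{problem}

\section{Isotropic maps of finite type}\label{sec:finite}

In Sections \ref{sec:finite}--\ref{sec:C1}, $M$ is a closed real analytic manifold of dimension $k\le n$. Forms and vector fields on $M$ are complex valued. A linear map $T^\C_xM\to T_yX$ is called {\em isotropic} if its image lies in $\xi_y$ and $\omega$ vanishes on it.

An {\em adapted chart} for a smooth map $g:M\to X$ consists of an open set $U\subset M$, Darboux coordinates near $g(U)$, and a smooth {\em real} function $\theta$ on $U$ such that
\begin{equation}\label{eq:coframe}
	dq_1,\ \ldots,\ dq_{k-1},\ d\theta
\end{equation}
is a complex coframe on $U$. Here we write $q_i$ for $q_i\circ g$, and similarly for $p_i$ and $z$. The dual frame is denoted by $Y_1,\ldots,Y_{k-1},Y$.

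If $dg_x$ is isotropic of corank at most one, then $x$ lies in an adapted chart. Indeed, after a linear symplectic change of $(q,p)$ the covectors $dq_1,\ldots,dq_{k-1}$ are independent at $x$, and a complex hyperplane cannot contain all real covectors.

\begin{definition}
A smooth isotropic map is of {\em finite type} if every point $x\in M$ lies in an adapted chart in which $(Y^jq_k)(x)\ne0$ for some $j\ge1$.
\end{definition}

The next lemma is purely algebraic. It holds equally for holomorphic objects on a complex manifold of dimension $k$.

\begin{lemma}\label{lem:inverse}
Let $a:E\to L_0$ be a map from a complex vector bundle to a line bundle over an open set in $M$, and put $G=T^*M\otimes L_0$. Let $D$ be a linear operator from sections of $E$ to sections of $G$ such that
\begin{equation}\label{eq:symbol}
	D(hv)=h\,Dv+dh\otimes a(v)
\end{equation}
for all functions $h$. Let $v_0,\ldots,v_k$ be sections of $E$ with $a(v_1)=\dots=a(v_k)=0$, and let $\mu$ be a section of $\Lambda^kG^*$. Set
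\[
	y(\gamma)=\mu(Dv_1,\ldots,Dv_{k-1},\gamma),\qquad \Delta=y(Dv_k),\qquad Zh=y(dh\otimes a(v_0)).
\]
Then for every $j\ge0$ there is a linear differential operator $Q_j$, given by \eqref{eq:Qj} below, such that $DQ_j\gamma=(Z^j\Delta)\,\gamma$ for all sections $\gamma$ of $G$.
\end{lemma}

\begin{proof}
Put $\beta_i=Dv_i$ and
\[
	P(\gamma,\gamma')=\sum_{i<k}(-1)^{k+i+1}\mu(\beta_1,\ldots,\widehat{\beta_i},\ldots,\beta_{k-1},\gamma,\gamma')\,v_i .
\]
Since $G$ has rank $k$, Cramer's rule and \eqref{eq:symbol} give $DP(\gamma,\gamma')=y(\gamma')\gamma-y(\gamma)\gamma'$. With $\phi=Z^j\Delta$, define
\begin{equation}\label{eq:Qj}
\begin{split}
	Q_0\gamma&=P(\gamma,\beta_k)+y(\gamma)v_k,\\
	Q_{j+1}\gamma&=P\bigl(\gamma,d\phi\otimes a(v_0)\bigr)+\phi\,y(\gamma)v_0-Q_jD\bigl(y(\gamma)v_0\bigr).
\end{split}
\end{equation}
Then $DQ_0\gamma=\Delta\gamma$. By induction, $D$ maps the three terms of $Q_{j+1}\gamma$ to
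\[
	(Z\phi)\gamma-y(\gamma)\,d\phi\otimes a(v_0),\qquad
	\phi D(y(\gamma)v_0)+y(\gamma)\,d\phi\otimes a(v_0),\qquad
	-\phi D(y(\gamma)v_0).
\]
Their sum is $(Z\phi)\gamma$.
\end{proof}

\begin{proposition}\label{prop:analytic}
Every smooth isotropic map $f:M\to X$ of finite type is a $\Cscr^\infty$ limit of real analytic isotropic maps.
\end{proposition}

\begin{proof}
{\em The equation.} Embed $M$ analytically in $\R^N$ \cite{Grauert}, and let $\wt M\subset\C^N$ be a Stein complexification, which we shrink when necessary. The graph of $f$ is totally real in $\wt M\times X$, so it has a Stein neighbourhood. This neighbourhood admits a holomorphic fibrewise exponential map; see \cite[Proposition 3.3.2]{Fbook} and \cite[Sect.\ 2]{F22}. We restrict that map to the graph of a holomorphic map $\wt M\to X$ which is close to $f$ on $M$.

This gives a holomorphic vector bundle $E\to\wt M$, a Stein neighbourhood $\Ucal\subset E$ of its zero section with convex fibres, and a holomorphic map $\Phi:\Ucal\to X$ which is an open embedding on each fibre. Moreover, $f=\Phi\circ u_0$ for a smooth section $u_0$ over $M$.

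By the Oka principle, $\Phi^*L$ is the pullback of a holomorphic line bundle $L_0$ on $\wt M$. Put $\alpha=\Phi^*\eta$ and $F(u)=u^*\alpha$, so $F(u_0)=0$. Let $\alpha_u:E\to L_0$ be the restriction of $\alpha$ to the vertical tangent spaces along $u$. In a local trivialisation of $L_0$, the linearisation of $F$ at $u$ is
\[
	D_uv=d\bigl(\alpha_u(v)\bigr)+u^*(\iota_v\,d\alpha).
\]
It satisfies \eqref{eq:symbol} with $a=\alpha_u$. By Cartan's Theorem B there is a holomorphic vertical vector field $R$ on $\Ucal$, with coefficients in $L_0^{-1}$, such that $\alpha(R)=1$.

{\em The right inverse.} Given sections $e_0,\ldots,e_k$ of $E$ and $\mu$ of $\Lambda^kG^*$, we apply Lemma \ref{lem:inverse} to $D_u$ with $v_0=e_0$ and $v_i=e_i-\alpha_u(e_i)R(u)$ for $i\ge1$. The function $Z^j\Delta$ and the coefficients of $Q_j$ are polynomials in the derivatives of $u$ and in the jets of the data $(e_0,\ldots,e_k,\mu)$, with coefficients holomorphic in $(x,u)$.

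Take $u=u_0$ and an adapted chart at a point $x\in M$. Choose smooth data on $M$ such that, near $x$, the sections $e_0$ and $e_i$ correspond under $\Phi$ to $\di/\di z$ and $-\di/\di p_i$. Since $F(u_0)=0$, we have $D_{u_0}e_i=dq_i\otimes\ell$ for $i\ge 1$, where $\ell=\alpha_{u_0}(e_0)$. Let $\mu$ take the value $1$ on the coframe \eqref{eq:coframe} tensored with $\ell$. Then $Z=Y$ and $\Delta=Yq_k$ near $x$.

By the finite type condition and compactness, finitely many choices of data and of $j$ give functions $\Delta_i(u)$ and operators $Q^i(u)$ with $D_uQ^i(u)=\Delta_i(u)\Id$, such that the functions $\Delta_i(u_0)$ have no common zero. Put $\kappa_i=\overline{\Delta_i(u_0)}$ and
\[
	N(u)=\sum_i\kappa_i\Delta_i(u),\qquad Q(u)\gamma=\sum_iQ^i(u)\bigl(\kappa_i\gamma/N(u)\bigr).
\]
Then $N(u_0)>0$, and $D_uQ(u)=\Id$ wherever $N(u)\ne0$. This identity holds for any choice of the data and of the functions $\kappa_i$.

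{\em Smoothing.} Let $T_\rho\subset\wt M$ be the set of points at distance less than $\rho$ from $M$. For every smooth function $h$ on $M$ there are holomorphic functions $h_\rho$ on $T_\rho$ such that each derivative of $h_\rho$ is bounded on $T_\rho$ uniformly in $\rho$, and
\[
	\|h_\rho-h\|_{\Cscr^l(M)}=O(\rho^j)\quad\text{for all } j,l .
\]
To get them, extend $h$ to $\R^N$ with compact support and convolve with $\rho^{-N}K(\cdot/\rho)$, where $\widehat K$ is smooth, compactly supported, and equal to $1$ near $0$. The same holds for sections, since our bundles are holomorphic direct summands of trivial ones.

Replace $u_0$, the data and the $\kappa_i$ by their smoothings, and call the new section $u_\rho$. For small $\rho$, the function $|N(u_\rho)|$ has a positive lower bound on $T_\rho$ which is independent of $\rho$. Taylor's formula at the points of $M$ gives $\sup_{T_\rho}|F(u_\rho)|=O(\rho^j)$ for every $j$.

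{\em Iteration.} Fix $l\ge1$ larger than the order of $N(u)$ in $u$. The Cauchy estimates give a constant $B\ge1$ such that the following holds for all small $\rho$. Let $\rho/2\le\sigma\le\rho$ and $0<\delta\le\rho/4$. Let $u$ be holomorphic on $T_\sigma$ with $\|u-u_\rho\|_{\Cscr^l(T_\sigma)}\le\rho$, and put $e=\sup_{T_\sigma}|F(u)|$ and $w=-Q(u)F(u)$. Then
\[
	\|w\|_{\Cscr^l(T_{\sigma-\delta})}\le\delta^{-B}e .
\]
If $\delta^{-B}e\le\rho$, then Taylor's formula also gives $\sup_{T_{\sigma-\delta}}|F(u+w)|\le\delta^{-3B}e^2$.

Start with $u_\rho$ and iterate with $\delta_j=2^{-j-2}\rho$. For small $\rho$ we have $e_0\le\delta_0^{4B}$, and inductively $e_{j+1}\le\delta_j^{5B}\le\delta_{j+1}^{4B}$. The corrections have total norm at most $\sum\delta_j^{3B}\le\rho$. The limit $u$ is holomorphic on $T_{\rho/2}$ and satisfies $F(u)=0$. As $\rho\to0$, the real analytic isotropic maps $\Phi\circ u|_M$ converge to $f$ in $\Cscr^l$.
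\end{proof}

\section{Correction of almost isotropic maps}\label{sec:correction}

We now work with sequences indexed by $\nu\to\infty$, and we often omit the index. Given numbers $\lambda=\lambda_\nu\ge1$, we use the scaled norms
\[
	|h|_l=\max_{0\le j\le l}\lambda^{-j}\|h\|_{\Cscr^j},
\]
computed in fixed finite systems of charts. Fix Hermitian metrics on $T^\C M$ and $TX$. We write $\sigma_{k-1}(A)$ for the second smallest singular value of a linear map $A$ on $T_x^\C M$. For $k=1$, conditions on $\sigma_{k-1}$ are void.

\begin{proposition}\label{prop:correction}
Let $g_\nu:M\to X$ be smooth maps with values in a compact set. Assume that
\begin{enumerate}[\rm (i)]
\item $|dg_\nu|_l$ is bounded for every $l$,
\item $\lambda_\nu|g_\nu^*\eta|_l\to0$ for every $l$, and
\item $\sigma_{k-1}(dg_\nu)$ has a positive lower bound on $M$, independent of $\nu$.
\end{enumerate}
Then for every $r\ge1$ and all large $\nu$ there are smooth isotropic maps $\hat g_\nu$ of finite type such that $\lambda_\nu|\hat g_\nu-g_\nu|_r\to0$. In particular, the $\Cscr^1$ distance between $\hat g_\nu$ and $g_\nu$ tends to zero.
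\end{proposition}

\begin{proof}
{\em Step 1: charts and orders of magnitude.} By (i)--(iii), the limit points of the differentials $dg_\nu(x)$ form a compact set of isotropic linear maps of corank at most one. Hence finitely many Darboux charts and functions $\theta$ suffice to provide adapted charts for all of them. By (i), $dg_\nu$ varies by $O(r_0)$ on a ball of radius $3r_0/\lambda$. So, for a small fixed $r_0>0$ and large $\nu$, every such ball is the domain of an adapted chart from this finite list, and the determinant of \eqref{eq:coframe} has a uniform lower bound on it.

Cover $M$ by balls $B$ of radius $r_0/\lambda$ such that the concentric balls $3B$ fall into a bounded number of families, each consisting of pairwise disjoint balls. Fix an adapted chart on each $3B$. Choose cutoff functions $\chi$ and $\chi'$, with supports in $3B$ and $2B$ and equal to $1$ on $2B$ and $B$ respectively, whose norms $|\cdot|_l$ are bounded. All estimates below are uniform in $B$. Put $Z=\lambda^{-1}Y$.

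By (ii) we can choose $\epsilon=\epsilon_\nu\to0$ so slowly that $\lambda|g_\nu^*\eta|_l=O(\epsilon^j)$ for all $j$ and $l$. We call a sequence $h$ {\em negligible} if $|h|_l=O(\epsilon^j)$ for all $j,l$. We call it {\em moderate} if there is a number $a$ such that
\begin{equation}\label{eq:moderate}
	|h|_l=O(\epsilon^{-a(l+1)})\quad\text{for all } l .
\end{equation}
Moderate sequences form an algebra, and negligible ones form an ideal in it. Both classes are stable under $\lambda^{-1}\di/\di x_i$. Moderate sequences are also stable under composition with a smooth function, as long as their values stay in a compact part of its domain.

We modify the sequence $g=g_\nu$ finitely many times. Each modification will preserve the following properties:
\begin{equation}\label{eq:induction}
	dg\ \text{is moderate},\qquad \lambda\,g^*\eta\ \text{is negligible},\qquad \lambda|g-g_\nu|_r\to0 .
\end{equation}
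By the last property, the charts remain adapted, with uniform bounds.

{\em Step 2: creating finite type.} We treat the families one after another. For each family we shall find a fixed $j$ such that, uniformly on its balls,
\begin{equation}\label{eq:type}
	\inf_{2B}|Z^jYq_k|\longrightarrow\infty .
\end{equation}

Let $\psi$ and $h$ be functions supported in $3B$. Define $\tilde g$ by
\[
	\tilde q_k=q_k+\psi,\qquad \tilde z=z+p_k\psi+h,\qquad
	\tilde p_i=p_i+Y_ih+\psi Y_ip_k\quad(i<k),
\]
leaving the other coordinates unchanged. This does not alter the frame $Y_1,\ldots,Y_{k-1},Y$, and a direct calculation gives
\begin{equation}\label{eq:error}
	\tilde g^*\eta_0=g^*\eta_0+(Yh+\psi Yp_k)\,d\theta .
\end{equation}

Choose $a$ so that \eqref{eq:moderate} holds for $b_0=\chi Yp_k$, for $Yq_k$, and for the coefficients of $Y$. The Leibniz rule gives
\begin{equation}\label{eq:Zj}
	|Z^jb_0|_l+|Z^jYq_k|_l=O(\epsilon^{-a(2j+l+1)}).
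\end{equation}
Put $\kappa=\epsilon^{-2a-1}$. Let $J=J_\nu\to\infty$ so slowly that $\kappa^{-j}|Z^jb_0|_l\le\epsilon^{j-a(l+1)-1}$ for all $j,l\le J$. Then
\[
	b=-\frac1{\ii\kappa}\sum_{j<J}\Bigl(\frac{\ii Z}{\kappa}\Bigr)^{j}b_0
\]
is moderate, and $(\ii\kappa+Z)b+b_0=(\ii Z/\kappa)^Jb_0$ is negligible. For an integer $m$ to be chosen, set
\[
	\psi=\lambda^{-1}\kappa^{-m}\chi\,e^{\ii\kappa\lambda\theta},\qquad
	h=\lambda^{-2}\kappa^{-m}b\,e^{\ii\kappa\lambda\theta}.
\]
Since $Y\theta=1$, we have
\[
	\lambda(Yh+\psi Yp_k)=\kappa^{-m}e^{\ii\kappa\lambda\theta}\bigl((\ii\kappa+Z)b+b_0\bigr).
\]
So $\lambda\tilde g^*\eta$ is negligible by \eqref{eq:error}.

In the Darboux coordinates, $\lambda\kappa^m(\tilde g-g)$ is a moderate sequence which does not depend on $m$. Taking $m$ large therefore makes $\lambda|\tilde g-g|_l$ smaller than any prescribed power of $\epsilon$, for any prescribed $l$. In particular, \eqref{eq:induction} is preserved. The quantities \eqref{eq:type} of the earlier families are rational functions of finitely many scaled derivatives of $dg$, and their denominators are bounded away from zero. For large $m$ they change by $o(1)$. Fix such an $m$.

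On $2B$ we now have
\[
	Z^jY\tilde q_k=Z^jYq_k+(\ii\kappa)^{j+1}\kappa^{-m}e^{\ii\kappa\lambda\theta}.
\]
By \eqref{eq:Zj} the first term is $O(\kappa^j\epsilon^{j-a})$. If $j>a+m(2a+1)$, the second term dominates and tends to infinity. This proves \eqref{eq:type}.

{\em Step 3: removing the error.} We go through the families once more, now keeping $q$ fixed on each ball. Adding $(\zeta,\pi_1,\ldots,\pi_k)$ to $(z,p_1,\ldots,p_k)$ changes $g^*\eta_0$ by exactly
\[
	D(\zeta,\pi)=d\zeta-\sum_{i\le k}\pi_i\,dq_i .
\]
Apply Lemma \ref{lem:inverse} to this operator, with $v_0=\lambda^{-1}\di/\di z$, $v_i=-\di/\di p_i$, and $\mu$ equal to $1$ on \eqref{eq:coframe}. The vector field of the lemma is our $Z$, and $\Delta=Yq_k$. By \eqref{eq:Qj}, $Q_j$ is a polynomial in the operators $\lambda^{-1}\di/\di x_i$ with moderate coefficients. In view of \eqref{eq:type} we may take
\[
	(\zeta,\pi)=-Q_j\Bigl(\frac{\chi'\,g^*\eta_0}{Z^jYq_k}\Bigr).
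\]
This section is supported in $2B$, and $\lambda(\zeta,\pi)$ is negligible. Hence \eqref{eq:induction} and all the conditions \eqref{eq:type} persist.

The form $g^*\eta_0$ is replaced by $(1-\chi')g^*\eta_0$. The new error thus vanishes on $B$, and it vanishes wherever the old one did. After the last family, the map is isotropic on $M$. It is of finite type by \eqref{eq:type}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:smooth} (i)]
Apply Proposition \ref{prop:correction} with $g_\nu=f$ and $\lambda_\nu=1$, and then apply Proposition \ref{prop:analytic}.
\end{proof}

\section{Proof of Theorem \ref{th:main} (a) for $k\le n$}\label{sec:C1}

Assume that $2\le k\le n$ and $5k\le4n+6$; the case $k=1$ is covered by Theorem \ref{th:smooth} (i). We first lower the corank at the level of bundle maps. We use Hamm's theorem that the link of a complete intersection germ of complex dimension $d$, with arbitrary singularities, is $(d-2)$-connected \cite{Hamm}; see also \cite[Chap.\ 3]{Dimca}.

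\begin{lemma}\label{lem:formal}
Every continuous isotropic bundle map $A:T^\C M\to f^*\xi$ is a uniform limit of continuous isotropic bundle maps of corank at most one.
\end{lemma}

\begin{proof}
Suppose that the corank is everywhere at most $c$, where $2\le c\le k$. It suffices to approximate $A$ by maps of corank less than $c$. This condition is open, so we may achieve it successively on finitely many small closed balls covering $M$.

Let $B$ be one of these balls and $B'$ a slightly larger one. Over $B'$ we trivialise $f^*L$ and split $T^\C M=T'\oplus\C^c$, with $A$ injective on $T'$. Put $W=A(T')$ and choose a continuous symplectic splitting
\[
	f^*\xi=W\oplus W^*\oplus\C^{2m},\qquad m=n-k+c .
\]
The restriction $A|_{\C^c}$ takes values in $W^\perp=W\oplus\C^{2m}$. Its second component is a map $\Lambda$ from $B'$ to the cone
\[
	I=\bigl\{(\Lambda_1,\ldots,\Lambda_c)\in(\C^{2m})^c:\ \omega(\Lambda_i,\Lambda_j)=0\ \text{for all } i<j\bigr\}.
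\]
The corank equals $c$ exactly at the zeros of $\Lambda$. Replacing $\Lambda$ by any other continuous map to $I$ keeps $A$ isotropic.

The points of rank $r$ in $I$ form a set of dimension $r(c-r)+2mr-\binom r2$, which increases with $r$ for $r\le c\le m$. So $I$ is a complete intersection of dimension $d=2c(n-k+c)-\binom c2$. This number increases with $c$, and hence
\[
	d-2\ \ge\ 4(n-k)+5\ \ge\ k-1 .
\]
Thus the set $I_\delta\setminus\{0\}$ is $(k-1)$-connected, where $I_\delta=I\cap\{|\Lambda|<\delta\}$.

Triangulate $B'$ so finely that $|\Lambda|<\delta$ on the union $K$ of the closed $k$-simplices which meet $\Lambda^{-1}(0)$. Then $\Lambda$ has no zeros on the frontier $K_0$ of $K$ in $B'$. Extend $\Lambda|_{K_0}$ to a map $K\to I_\delta\setminus\{0\}$. Since $I_\delta$ is contractible, this extension is homotopic to $\Lambda|_K$ in $I_\delta$, relative to $K_0$. Cut off the homotopy by a function which equals $1$ on $B$ and vanishes near $bB'$. This changes $\Lambda$ by less than $2\delta$ and removes its zeros from $B$.
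\end{proof}

Now let $f$ be a smooth isotropic immersion, put $A=df$, and fix $\tau\in(0,1)$. We shall construct maps $g_\nu$ which satisfy the hypotheses of Proposition \ref{prop:correction} and
\begin{equation}\label{eq:goal}
	\limsup_{\nu\to\infty}\|g_\nu-f\|_{\Cscr^1}\le C\tau ,
\end{equation}
with $C$ independent of $\tau$. Together with Propositions \ref{prop:correction} and \ref{prop:analytic}, this proves the theorem.

\subsection*{Step 1: enlarging the small singular values}
For a linear map $F$ write $[F]=(F^*F)^{1/2}$. Put $t(\sigma)=\min\{1,\sigma/\tau\}$ and $T=t([A])$. This is a continuous endomorphism of $T^\C M$.

Let $F_\nu\to A$ be given by Lemma \ref{lem:formal}. Choose positive numbers $s_\nu\to0$ with $s_\nu\le\tau$ and $s_\nu\le\min_M\sigma_{k-1}(F_\nu)$. Define
\[
	\widehat F_\nu=F_\nu\, b_\nu([F_\nu]),\qquad b_\nu(\sigma)=\frac{\max\{\sigma,\tau\}}{\max\{\sigma,s_\nu\}} .
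\]
The map $\widehat F_\nu$ has the same image as $F_\nu$, so it is isotropic. A singular value $\sigma\ge s_\nu$ is replaced by $\max\{\sigma,\tau\}$, and the smaller ones remain at most $\tau$. Moreover,
\[
	|\widehat F_\nu\,t([F_\nu])-F_\nu|\le s_\nu,\qquad |\widehat F_\nu(\Id-t([F_\nu]))|\le\tau .
\]
We have $t([F_\nu])\to T$. Approximating $\widehat F_\nu$ and discarding finitely many indices, we obtain a bounded sequence of smooth bundle maps $G_\nu:T^\C M\to f^*\xi$ such that, uniformly on $M$,
\begin{equation}\label{eq:G}
	\sigma_{k-1}(G_\nu)\ge\frac\tau2,\quad |G_\nu(\Id-T)|\le2\tau,\quad G_\nu T\to A,\quad \omega(G_\nu\cdot,G_\nu\cdot)\to0 .
\end{equation}
It follows that $\omega(G_\nu\cdot,A\,\cdot)\to0$ as well. Fix a smooth endomorphism $P$ so close to $\Id-T$ that $T+P$ is invertible and $|G_\nu P|\le3\tau$ for all $\nu$.

\subsection*{Step 2: a profile independent of $\nu$}
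Choose an embedding $\phi=(\phi_1,\ldots,\phi_N):M\to\R^N$ and vector fields $V_j$ with $\sum V_j\otimes d\phi_j=\Id$, independently of $\tau$. Put $P_j=PV_j$. For a function $a(x,\vartheta)$ on $M\times(\R/2\pi\Z)^N$, write
\[
	\di a=\sum_{i=1}^N\frac{\di a}{\di\vartheta_i}\,d\phi_i .
\]
We construct smooth functions $a_j(x,\vartheta_1,\ldots,\vartheta_j)$, for $j=1,\ldots,N$, such that $|\di a_j|\le2|d\phi_j|+1$ and
\[
	S_j=T+\sum_{i\le j}P_i\otimes\di a_i+\sum_{i>j}P_i\otimes d\phi_i
\]
is everywhere invertible. The endomorphism $S_0=T+P$ is invertible.

Suppose that $S_{j-1}$ has been constructed. The function
\[
	\zeta\longmapsto\det\bigl(S_{j-1}+(\zeta-1)P_j\otimes d\phi_j\bigr)
\]
is affine in $\zeta\in\C$ and nonzero at $\zeta=1$. The set where it is nonzero and $|\zeta|<2$ is a disc with at most one point removed. This set is connected, contains $1$, and has $0$ in the interior of its convex hull.

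The fundamental lemma of convex integration \cite[Sect.\ 2.4.1]{Gromov} therefore gives loops $\vartheta_j\mapsto\zeta(x,\vartheta_1,\ldots,\vartheta_j)$ in these sets which have mean value zero and depend smoothly on all variables. Let $\hat\zeta$ be the periodic primitive of $\zeta$ in $\vartheta_j$ that vanishes at $0$. For a large integer $K$ put
\[
	a_j=K^{-1}\hat\zeta(x,\vartheta_1,\ldots,\vartheta_{j-1},K\vartheta_j).
\]
Then $\di a_j=\zeta\,d\phi_j+O(1/K)$, and compactness completes the induction.

Set $w_\nu(x,\vartheta)=\sum_ja_jG_\nu P_j\in\xi_{f(x)}$. Then $\di w_\nu=G_\nu(S_N-T)$, and \eqref{eq:G} gives
\begin{equation}\label{eq:profile}
	|\di w_\nu|\le C\tau,\qquad A+\di w_\nu=G_\nu S_N+o(1).
\end{equation}
Since $S_N$ does not depend on $\nu$, the number $\sigma_{k-1}(A+\di w_\nu)$ has a uniform positive lower bound for large $\nu$. Every $\vartheta$-derivative of $w_\nu$ is bounded uniformly in $\nu$. By \eqref{eq:G}, the forms $\omega(w_\nu,A\,\cdot)$ and $\omega(w_\nu,\di w_\nu)$ tend to zero together with all their $\vartheta$-derivatives.

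\subsection*{Step 3: the corrugated maps}
Choose a smooth connection on $TX$ which preserves $\xi$. Its geodesics with initial velocity in $\xi$ remain tangent to $\xi$. Define
\[
	g^s(x)=\exp_{f(x)}\bigl(s\lambda^{-1}w_\nu(x,\lambda\phi(x))\bigr),\qquad 0\le s\le1 .
\]
Keep $\nu$ fixed and let $\lambda\to\infty$. In local coordinates, and in each norm $|\cdot|_l$, we have
\[
	dg^s=A+s\,\di w_\nu+O(\lambda^{-1}),\qquad \lambda\frac{\di g^s}{\di s}=w_\nu+O(\lambda^{-1}),
\]
where the right-hand sides are evaluated at $\vartheta=\lambda\phi(x)$. Since $\eta(\di g^s/\di s)=0$, Cartan's formula in a local trivialisation of $L$ reads
\[
	\frac{\di}{\di s}(g^s)^*\eta=d\eta\Bigl(\frac{\di g^s}{\di s},dg^s\Bigr).
\]
Integrating and using $f^*\eta=0$, we get
\[
	\lambda\,(g^1)^*\eta=\omega(w_\nu,A\,\cdot)+\tfrac12\,\omega(w_\nu,\di w_\nu)+O(\lambda^{-1}).
\]

In the norms $|\cdot|_l$, every derivative falling on the variable $x$ of a function of $(x,\vartheta)$ carries a factor $\lambda^{-1}$. Choose $\lambda=\lambda_\nu\ge\nu$ so large that these contributions, the remainders above, and the distance from $g^1$ to $f$ are all less than $1/\nu$ for $l\le\nu$. Put $g_\nu=g^1$. By Step 2, the sequence $g_\nu$ satisfies conditions (i)--(iii) of Proposition \ref{prop:correction}, and \eqref{eq:profile} gives \eqref{eq:goal}. \qed

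\section{The dimensions $2n$ and $2n-1$}\label{sec:top}

We prove parts (ii) and (iii) of Theorem \ref{th:smooth}, which also completes the proof of Theorem \ref{th:main} (a). Smooth maps from $M$ to a real analytic manifold are $\Cscr^\infty$ limits of real analytic maps \cite{Grauert}. It therefore suffices to approximate $f$ by maps that factor smoothly through a holomorphic isotropic immersion $\Sigma\to X$.

If $k=2n$, every space $df(T_xM)$ is complex, since its complex span has dimension at most $n$. So $M$ carries a complex structure for which $f$ is holomorphic, and we take $\Sigma=M$ with this structure.

Let $k=2n-1$ and let $X$ be Stein. The case $n=1$ is covered by (i), so assume $n\ge2$. The complex span of $df(T_xM)$ has dimension exactly $n$. In suitable local Darboux coordinates, $q\circ f$ is thus an embedding onto a real hypersurface $S\subset\C^n$, and the identity $dz=p\,dq$ shows that $z$ is a CR function on $S$.

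If $z$ extends holomorphically to one side of $S$, the extension is smooth up to $S$ \cite[Chap.\ VII]{BER}. Its $1$-jet then parametrises a complex isotropic $n$-manifold whose smooth boundary is a piece of $f(M)$. Conversely, any such manifold is locally of this form. Let $K\subset M$ be the compact set of points at which no such one-sided extension exists.

We use two theorems of Tr\'epreau about a smooth real hypersurface $S\subset\C^n$.
\begin{itemize}
\item If $S$ contains no germ of a complex hypersurface through a point, then CR functions extend holomorphically to one side of $S$ near that point \cite{T86}.
\item If a given CR function extends to one side near some point of a connected complex hypersurface $H\subset S$, then it extends to one side near every point of $H$ \cite{T90}; see also \cite{Tumanov}.
\end{itemize}
Together they show that every point of $K$ lies on a germ of a complex manifold $H\subset K$ of dimension $n-1\ge1$, on which $f$ is a holomorphic immersion. If $\rho$ is strictly plurisubharmonic on $X$, then $\rho\circ f$ cannot attain a maximum on $K$. Hence $K=\varnothing$.

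Write $f^*TX=df(TM)\oplus N_1\oplus N_2$, where $N_1$ is a real line bundle and $df(TM)\oplus N_1$ is the complex span of $df(TM)$. By a tubular neighbourhood map, we pull back the complex and contact structures to a neighbourhood of the zero section in $N_1\oplus N_2$. Each one-sided extension is then the graph of a smooth section $\sigma$ of $N_2$ over a half-neighbourhood of a piece of $M$ in $N_1$. Extensions to the same side agree near common boundary points, by boundary uniqueness. Extensions to opposite sides form a single complex manifold, by Morera's theorem.

Patching local sections of $N_1$ which point to a side of extension, we obtain a smooth section $s$ with the following property. At each point, either both sides admit an extension, or $s$ is nonzero and points to the side that does. By compactness, finitely many local extensions fit together into an immersed complex isotropic manifold $\Sigma$ which contains the points $(\epsilon s(x),\sigma(\epsilon s(x)))$ for all $x\in M$ and all small $\epsilon>0$. These define smooth maps $M\to\Sigma$ which converge to $f$ in $\Cscr^\infty(M,X)$ as $\epsilon\to0$. \qed

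\section{Proof of Theorem \ref{th:main} (b) and (c)}\label{sec:counter}

The dilations $(q,p,z)\mapsto(cq,cp,c^2z)$ preserve $\ker\eta_0$ and move any compact set into a given Darboux chart. It therefore suffices to prove (b) for $X=\C^{2n+1}$.

We use the following normalisation twice. Let $V$ be a real linear subspace of a coordinate space of $\C^{2n+1}$, and let $f$ be a graph over an open set in $V$. If a real analytic map $g$ is $\Cscr^1$ close to $f$ near a compact set, then the projection of $g$ to $V$ is a real analytic diffeomorphism near that set. Using it as a coordinate, we may assume that $g$ is a real analytic graph over $V$, still $\Cscr^1$ close to $f$. In particular, the choice of analytic structure on the source plays no role.

\subsection{A moment obstruction}\label{ss:moment}
Let $n<k<2n$, and put $a=k-n$ and $b=2n-k$. Consider
\[
	V=\C\times\C^{a-1}\times\R^b\subset\C^n,\qquad q=(x,w,t),\qquad \dim_\R V=k .
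\]
Let $\varphi(t)=e^{t-1/t}$ for $t>0$ and $\varphi(t)=0$ for $t\le0$. On the open set $U=\{x\ne0\}\cup\{t_1<0\}\subset V$, the function
\[
	z=\varphi(t_1)/x ,
\]
understood as $0$ when $t_1<0$, is smooth and holomorphic in $(x,w)$. So $dz=p\,dq$ for a unique smooth map $p$, and $f=(q,p,z)$ is an isotropic embedding of $U$. Let $e_1$ be the first basis vector of $\R^b$, and set
\[
	\Gamma=\bigl([0,1]\times\{-1\}\bigr)\cup\bigl(\{1\}\times[-1,1]\bigr),\qquad
	C=\{(\rho\zeta,0,se_1):(\rho,s)\in\Gamma,\ |\zeta|=1\}\subset U .
\]

\begin{lemma}\label{lem:cup}
There is no neighbourhood of $C$ on which $f$ is a $\Cscr^1$ limit of real analytic isotropic maps.
\end{lemma}

\begin{proof}
After normalisation, a close approximant has $q$-component $(x,w,t+\ii\psi(x,w,t))$, where $\psi$ is real analytic, $\R^b$-valued and $\Cscr^1$ small. Its $z$-component $z'$ is a real analytic CR function on this generic submanifold of $\C^n$, and it is uniformly close to $z$. We set $w=0$ and cut off $\psi$ outside a fixed neighbourhood of $C$. This gives a smooth map on $\C\times\R^b$ with $\|\psi\|_{\Cscr^1}\le\epsilon$, where $\epsilon$ is as small as we wish.

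Let $H$ be the conjugation operator on the unit circle. For $(\rho,s)\in\R^2$ near $\Gamma$, consider Bishop's equation for $u:S^1\to\R^b$:
\begin{equation}\label{eq:Bishop}
	u=se_1-H\bigl[\psi(\rho\zeta,u(\zeta))\bigr].
\end{equation}
The right-hand side is a contraction of $L^2$. It preserves the $L^2$-closed set of maps $u\in W^{1,2}$ with mean value $se_1$ and $\|u'\|_2\le C_0\epsilon$, for a suitable constant $C_0$. Hence there is a unique solution $u_{\rho,s}$, and $\|u_{\rho,s}-se_1\|_\infty=O(\epsilon)$. In particular, the curve $(\rho\zeta,u_{\rho,s}(\zeta))$ stays in the region where $\psi$ is real analytic.

Since $W^{1,2}(S^1)$ is a Banach algebra, \eqref{eq:Bishop} is a real analytic equation in $(\rho,s,u)$ near these solutions. Its linearisation is $v\mapsto v+H(\psi_tv)$, where the coefficient $\psi_t$ lies in $W^{1,2}$ and is $O(\epsilon)$ in the sup-norm. The second term is a contraction for the norm $\|v'\|_2+K\|v\|_2$ when $K$ is large. By the implicit function theorem, $u_{\rho,s}$ depends real analytically on $(\rho,s)$. So the moment
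\[
	\mu(\rho,s)=\frac1{2\pi\ii}\int_{|\zeta|=1}z'\bigl(\rho\zeta,0,u_{\rho,s}(\zeta)\bigr)\,d\zeta
\]
is real analytic on a connected neighbourhood of $\Gamma$.

By \eqref{eq:Bishop}, the curve $\zeta\mapsto(\rho\zeta,0,u_{\rho,s}+\ii\psi)$ bounds a holomorphic disc in $\C^n$. These discs shrink to a point as $(\rho,s)\to(0,-1)$. Being a real analytic CR function, $z'$ extends holomorphically to a neighbourhood of that point. Thus $\mu=0$ near $(0,-1)$ by Cauchy's theorem, and so $\mu\equiv0$. But $\mu(1,1)$ is close to $\varphi(1)=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (b) for $k>n$]
The set $U$ is the product of $\R^{k-3}$ with the complement of a closed ray in $\R^3$, so it is diffeomorphic to $\R^k$. Since $k\le2n-2$, we have $b\ge2$, and $z$ does not depend on $t_b$. Allowing $t_b$ to be complex extends $f$ to an isotropic embedding of $U\times\R\cong\R^{k+1}$. Restrict it to a smoothly embedded $k$-sphere which contains a neighbourhood of $C$ in $U\times\{0\}$, and apply Lemma \ref{lem:cup}.
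\end{proof}

Restricting $f$ to a closed ball in $U$ around $C$ also shows that, for compact manifolds with boundary, approximation fails in every $X$ whenever $n<k<2n$.

\subsection{Two Reeb components}
For $k=2n-1$ there is no room to close up $U$ in this way. We place $C$ in a compact Levi-flat manifold instead.

\begin{proof}[Proof of Theorem \ref{th:main} (c)]
Let $h_s$ be the flow of the vector field $-t^2(1+t^2)^{-1}\di/\di t$ on $\R$. Along this flow, the function $t-1/t$ decreases with unit speed. Hence
\[
	\varphi(h_s(t))=e^{-s}\varphi(t),\qquad \varphi(-h_s(t))=e^s\varphi(-t).
\]
The maps $\gamma_s(x,t)=(e^sx,h_s(t))$ are real analytic CR automorphisms of
\[
	\wt N=(\CP^1\times\R)\setminus\bigl(\{0\}\times[0,\infty)\ \cup\ \{\infty\}\times(-\infty,0]\bigr).
\]
Define $\Theta=|x|+\varphi(-t)$ for $t\le0$, and $\Theta=(|x|^{-1}+\varphi(t))^{-1}$ for $t\ge0$. Then $\Theta:\wt N\to(0,\infty)$ is continuous and proper, and $\Theta\circ\gamma_s=e^s\Theta$. The level set $\{\Theta=1\}$ is a union of two discs along their common boundary. So $N=\wt N/\langle\gamma_1\rangle$ is a real analytic CR manifold diffeomorphic to $S^1\times S^2$.

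By the theorem of Andreotti and Fredricks \cite{AnFr}, $N$ is a real analytic hypersurface in a complex surface $\Sigma$. We shrink $\Sigma$ to a tubular neighbourhood of $N$, so that the covering $\wt N\to N$ extends to a cyclic covering $\wt\Sigma\to\Sigma$. Set
\[
	\wt X=T^*(\wt\Sigma\times\CP^{n-2})\times\C ,
\]
with the contact form $dz-p\,dq$. Let $\Z$ act on $\wt X$ by the cotangent lift of the deck transformation $\gamma_1$, followed by multiplication of $(p,z)$ by $e^{-2}$. The quotient $X$ is a complex contact manifold of dimension $2n+1$.

The function $z=\varphi(t)/x$ is a smooth CR function on $\wt N\times\CP^{n-2}$, and $z\circ\gamma_1=e^{-2}z$. Its $1$-jet therefore descends to an isotropic embedding $f:N\times\CP^{n-2}\to X$.

The real analytic CR functions $(x,t)$ extend to holomorphic coordinates on $\wt\Sigma$ near the compact set $\{|x|\le1,\ t=-1\}\cup\{|x|=1,\ |t|\le1\}$. Together with affine coordinates $w$ on $\CP^{n-2}$, they identify the lift of $f$ near $C$ with the map in Lemma \ref{lem:cup}. Close approximants of $f$ also lift to $\wt X$, so they cannot be both real analytic and isotropic.
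\end{proof}

\subsection{A homological obstruction}
It remains to treat the case $k\le n$ and $5k\ge4n+7$. Put $m=n-k+2\ge2$. Then our assumption reads $k\ge4m-1$. We write the standard contact form as
\[
	dz-p\,dq-\tfrac12\,\omega(v,dv),\qquad q,p\in\C^{k-2},\quad v\in\C^{2m}=\C^2\oplus\C^{2m-2},
\]
where the two summands of $\C^{2m}$ are symplectically orthogonal. Let $V=\C^2\times\R^{k-4}\subset\C^{k-2}$, with coordinates
\[
	w\in\C^2,\qquad y\in\R^3,\qquad s\in\R^{4m-8},\qquad t\in\R^{k-4m+1}.
\]
In the formulas below we regard $s$ as a vector in $\C^{2m-4}$, so that $(w,s)\in\C^{2m-2}$.

Choose a smooth function $\chi$ which vanishes near $0$ and equals $1$ near $1$. The matrix
\[
	\Xi(y)=\chi(|y|)\begin{pmatrix}|y|+y_1&y_2+\ii y_3\\ y_2-\ii y_3&|y|-y_1\end{pmatrix}
\]
depends smoothly on $y$ and has rank at most one. Let $B=\{t=0,\ |w|^2+|y|^2+|s|^2\le1\}$, a ball of dimension $4m-1$. Let $\beta$ be a smooth function on $V$ with compact support which equals $1$ near $B$, and put
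\[
	v=\beta\cdot\bigl(\Xi(y)\bar w,\ \bar w_1\,(w,s)\bigr)\in\C^2\oplus\C^{2m-2}.
\]
In each summand, the vectors $v$, $\di v/\di\bar w_1$ and $\di v/\di\bar w_2$ lie in a common complex line. So the form $\omega(v,dv)$ contains neither $d\bar w_1$ nor $d\bar w_2$. It therefore equals $-2p\,dq$ for a smooth map $p$ with compact support. For every $\epsilon>0$ we obtain an isotropic embedding
\[
	f_\epsilon=(q,\epsilon^2p,\epsilon v,0):V\longrightarrow\C^{2n+1}
\]
of corank at most two, which equals the inclusion outside a compact set.

\begin{lemma}\label{lem:quadric}
There is no neighbourhood of $B$ on which $f_\epsilon$ is a $\Cscr^1$ limit of real analytic isotropic maps.
\end{lemma}

\begin{proof}
Consider the smooth quadric and its linear subspace
\[
	Q=\{[\Lambda_1:\Lambda_2]\in\CP^{4m-1}:\omega(\Lambda_1,\Lambda_2)=0\},\qquad \Pi=\{\Lambda_1=0\}\subset Q,
\]
where $\Lambda_1,\Lambda_2\in\C^{2m}$. The real codimension of $\Pi$ in $Q$ is $4m-2=\dim bB$. Let $e_1,e_2$ be the standard basis of $\C^2$. On $B$ we have
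\[
	\Lambda_1:=\frac{\di v}{\di\bar w_1}=(\Xi(y)e_1,w,s),\qquad
	\Lambda_2:=\frac{\di v}{\di\bar w_2}=(\Xi(y)e_2,0,0).
\]
The pair $\Lambda=(\Lambda_1,\Lambda_2)$ has no zeros on $bB$, so it defines a map $[\Lambda]:bB\to Q$.

This map meets $\Pi$ only at the point $y=(-1,0,0)$, $w=0$, $s=0$. There $\Lambda_2=(2e_2,0,0)$, and the normal space of $\Pi$ in $Q$ is $\Lambda_2^\perp=\C e_2\oplus\C^{2m-2}$. The differential
\[
	d\Lambda_1=\bigl((dy_2-\ii\,dy_3)e_2,\ dw,\ ds\bigr)
\]
maps the tangent space of $bB$ isomorphically onto this normal space. Hence the mod $2$ intersection number of $[\Lambda]$ with $\Pi$ equals $1$.

Suppose that $g=(q',p',\epsilon v',z')$ is a real analytic isotropic map which is $\Cscr^1$ close to $f_\epsilon$ near $B$, normalised as above. The kernel of $dq'$ in $T^\C V$ has a real analytic frame $Z_1,Z_2$ which is uniformly close to $\di/\di\bar w_1,\di/\di\bar w_2$. Evaluating $g^*d\eta=0$ on this frame gives $\omega(Z_1v',Z_2v')=0$. So $\Lambda'=(Z_1v',Z_2v')$ is a real analytic map into the cone over $Q$, uniformly close to $\Lambda$ on $B$. In particular, it has no zeros on $bB$, and $[\Lambda']:bB\to Q$ is homotopic to $[\Lambda]$.

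Consider the ideal generated by the real and imaginary parts of the components of $\Lambda'$, on a neighbourhood $O$ of $B$ in $\{t=0\}$. By Hironaka's principalisation theorem \cite{Hironaka,BM}, after shrinking $O$ there is a proper real analytic map $\sigma:\wt O\to O$ from a manifold such that the pullback of this ideal is locally principal and $\sigma$ is a diffeomorphism over $\{\Lambda'\ne0\}$. The preimage of $\{\Lambda'\ne0\}$ is dense.

Locally on $\wt O$, the map $\Lambda'\circ\sigma$ is thus a scalar function times a map without zeros. So $[\Lambda']\circ\sigma$ extends continuously to a map $\sigma^{-1}(B)\to Q$. Now $\sigma^{-1}(B)$ is a compact manifold with boundary $bB$. Hence $[\Lambda']|_{bB}$ is null-homologous mod $2$, and its intersection number with $\Pi$ is even. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (b) for $k\le n$]
Let $M$ be a closed $k$-manifold, and let $W\subset\C^{2m}$ be a Lagrangian subspace. The space $\{p=0,\ z=0,\ v\in W\}\cong\C^n$ is isotropic and contains $V$. By Whitney's theorem, $M$ embeds smoothly in this space. After flattening the embedding near a point and applying a real affine map, we may assume that $M$ contains a ball in $V$ whose interior contains the support of $\beta$.

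On this ball, replace the inclusion by $f_\epsilon$. For small $\epsilon>0$ the result is a smooth isotropic embedding $M\to\C^{2n+1}$. By Lemma \ref{lem:quadric}, it is not a $\Cscr^1$ limit of real analytic isotropic maps.
\end{proof}

\end{document}
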